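# Integrable wavelet transforms: a necessary and sufficient condition for arbitrary dilation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be any closed subgroup of $\mathrm{GL}(n,\mathbb R)$. We prove that the quasi-regular representation of $\mathbb R^n\rtimes H$ has an admissible vector with integrable reproducing kernel if and only if the dual action of $H$ is proper and cocompact on some open conull set. Currey, Führ and Taylor proved sufficiency, and a weaker necessary condition for connected abelian groups with positive spectrum. We show that their necessary condition is not sufficient. We also give an eigenvalue criterion for large classes of abelian groups in every dimension, which settles the three-dimensional case they left open.

## 1. Introduction

### Setting

Let $H\le \mathrm{GL}(n,\mathbb R)$ be closed, with left Haar measure $dh$. The group $G=\mathbb R^n\rtimes H$ has left Haar measure $|\det h|^{-1}dx\,dh$ and modular function $\Delta_G(x,h)=\Delta_H(h)/|\det h|$. Its quasi-regular representation on $L^2(\mathbb R^n)$ and the wavelet transform are
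$$\pi(x,h)g(y)=|\det h|^{-1/2}g(h^{-1}(y-x)),\qquad \mathcal V_\eta g(x,h)=\langle g,\pi(x,h)\eta\rangle .$$
We write frequencies as row vectors $\xi\in V\cong\mathbb R^n$. Thus $\hat g(\xi)=\int g(x)e^{-2\pi i\xi x}dx$, and the dual action is $\xi\mapsto\xi h$.

For an invariant Borel set $E\subset V$ of positive measure, let $\pi_E$ be the restriction of $\pi$ to $L^2_E=\{g:\hat g=0\text{ a.e. off }E\}$. A vector $\eta\in L^2_E$ is *admissible* if $\mathcal V_\eta:L^2_E\to L^2(G)$ is an isometry. Following [CFT], we call $\pi_E$ *integrable* if some admissible $\eta$ satisfies
$$F_\eta:=\Delta_G^{-1/2}\,\mathcal V_\eta\eta\in L^1(G).$$
In that case $F_\eta$ is a self-adjoint idempotent of $L^1(G)$ [CFT, §1].

An open invariant set $U\subset V$ is

* *cocompact* if $U=CH$ for some compact $C\subset U$;
* *proper* if $\xi_k\to\xi\in U$ and $\xi_kh_k\to\zeta\in U$ imply that $(h_k)$ has a convergent subsequence in $H$.

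A nonempty open invariant set with both properties will be called a **frequency domain**. Its points have compact stabilizers. In [FV, FVV], a conull frequency domain is called an *essential frequency support*, and a group possessing one is called *integrably admissible*. We write $\mathcal O_d$ for the union of the orbits of dimension $d=\dim H$. A matrix is *expansive* if all its eigenvalues have modulus greater than $1$.

### Previous results

Gröchenig, Kaniuth and Taylor [GKT] showed that for a one-parameter group $H$, integrability holds exactly when $H$ contains an expansive matrix. Kaniuth and Taylor [KT] constructed integrable kernels from compact topological sections. Currey, Führ and Taylor [CFT] proved the following; we use the numbering of their arXiv version.

* If $U$ is a frequency domain, then $\pi_U$ is integrable (Propositions 10 and 12).
* Let $H$ be connected, abelian and admissible, with positive spectrum. If $\pi$ is integrable, then $\mathcal O_d/H$ has a compact conull subset, not necessarily Hausdorff (Theorem 1, their main theorem).
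* If $n\ge3$ and $H$ has two commuting infinitesimal generators, one real diagonalizable and one nilpotent, then $\pi$ is not integrable (Proposition 23).

They asked whether the gap between the first two statements can be closed (Remark 13). They also treated connected abelian groups for $n=3$, leaving one family open (Proposition 18(b)). The later papers [FV, FVV] take the sufficient condition as a standing hypothesis. To my knowledge, its necessity has remained open.

### New results

**Theorem A.** *Let $H\le\mathrm{GL}(n,\mathbb R)$ be any closed subgroup and $E\subset V$ an invariant Borel set of positive measure. The following are equivalent.*

* (a) *$\pi_E$ is integrable.*
* (b) *There are $\eta\in L_E^2$ and $0<\gamma\le\gamma'<\infty$ such that $F_\eta\in L^1(G)$ and $\gamma\|g\|^2\le\|\mathcal V_\eta g\|^2\le\gamma'\|g\|^2$ for all $g\in L^2_E$.*
* (c) *$E$ agrees, up to a null set, with a frequency domain.*
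* (d) *There is an admissible $\eta\in L^2_E$ with $\hat\eta\in C_c^\infty$ such that $\mathcal V_\eta\eta$ has compact support in $h$ and decays rapidly in $x$, uniformly in $h$.*

*In particular, $\pi$ is integrable if and only if $H$ is integrably admissible.*

The new implication is (b)$\Rightarrow$(c). It removes connectedness, commutativity and the spectral hypothesis from the main theorem of [CFT], and strengthens its conclusion to one that is also sufficient.

For abelian $H$ we can often decide condition (c) from eigenvalues. Decompose $V=V_1\oplus\dots\oplus V_p$ into real joint generalized eigenspaces. The eigenvalues of $h\in H$ on $V_j$ have a common modulus $e^{\lambda_j(h)}$. Put
$$\Lambda=(\lambda_1,\dots,\lambda_p):H\to\mathbb R^p,\qquad N=\ker\Lambda .$$

**Theorem B.** *Let $H$ be closed and abelian.*

1. *If some $\pi_E$ is integrable, or merely if $L^1(G)$ contains a nonzero idempotent, then $H$ contains an expansive matrix.*
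2. *Suppose that $\Lambda$ is a proper map. This holds if $H$ is diagonalizable over $\mathbb C$, and also if $H$ is connected and $N$ is compact. Then $\pi$ is integrable if and only if $H$ contains an expansive matrix.*
3. *Suppose that $H\cong\mathbb R^r\times\mathbb T^m$ with $r\le2$. Then $\pi$ is integrable if and only if $H$ contains an expansive matrix and either $N$ is compact or $n=2$.*

Part 2 extends the criterion of [GKT] to arbitrary rank. Part 3 decides all two-parameter abelian groups in all dimensions. The last theorem concerns groups in the class of [CFT, Theorem 1] with larger unipotent part.

**Theorem C.** *Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $k\ge2$. Let*
$$H=\exp(\mathbb R+\mathbb Kx+\dots+\mathbb Kx^{k-1})$$
*act by multiplication on the real vector space $V=\mathbb K[x]/(x^{k+1})$.*

1. *If $\mathbb K=\mathbb R$, then $\pi$ is integrable if and only if $k$ is odd.*
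2. *If $\mathbb K=\mathbb C$, then $\mathcal O_d$ is conull and $\mathcal O_d/H$ is compact, but no $\pi_E$ is integrable.*

Thus the converse of [CFT, Theorem 1] fails, for instance for $n=6$.

## 2. Proof of Theorem A

We associate with $F_\eta$ a family of operators on $L^2(H)$, indexed by all frequencies. Integrability makes the family strongly continuous, so a rank-one property that holds almost everywhere extends to every frequency. Rank one then forces properness. For free actions, related links between properness and the crossed product are due to Green [Gr] and an Huef [aH]. We do not use those results.

### 2.1 The operators $T_\xi$

On $L^2(H)$ consider the unitary operators
$$\tau_bu(a)=u(b^{-1}a),\qquad R_hu(a)=\Delta_H(h)^{1/2}u(ah).$$
For each $\xi\in V$, the formula $\sigma_\xi(x,h)u(a)=e^{-2\pi i\xi ax}R_hu(a)$ defines a unitary representation of $G$.

Fix $F\in L^1(G)$, and put $T_\xi=\sigma_\xi(F)$ and
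$$f_h(\xi)=|\det h|^{-1}\int_{\mathbb R^n} F(x,h)e^{-2\pi i\xi x}\,dx .$$
We set $f_h=0$ on the null set of $h$ for which $F(\cdot,h)\notin L^1$. Then $f_h\in C_0(V)$ and $\int_H\|f_h\|_\infty dh\le\|F\|_1$. Let $M_{\xi,h}$ be multiplication by $a\mapsto f_h(\xi a)$. Fubini's theorem gives
$$T_\xi u=\int_H M_{\xi,h}R_hu\,dh. \tag{1}$$
For $u\in C_c(H)$, the vector $T_\xi u$ is represented by the continuous function
$$T_\xi u(a)=\int_H f_h(\xi a)\Delta_H(h)^{1/2}u(ah)\,dh. \tag{2}$$

Formula (1) has three consequences.

* **(T1)** $\|T_\xi\|\le\int_H\sup_{\zeta\in\xi H}|f_h(\zeta)|\,dh$.
* **(T2)** $T_{\xi b}=\tau_b^{-1}T_\xi\tau_b$ for all $b\in H$.
* **(T3)** For each $u\in L^2(H)$, the map $\xi\mapsto T_\xi u$ is norm continuous.

The first is immediate. For (T2), note that $M_{\xi b,h}=\tau_b^{-1}M_{\xi,h}\tau_b$ and that $\tau_b$ commutes with $R_h$. For (T3), apply dominated convergence first in $a$, for fixed $h$, and then in $h$.

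**Lemma 1.** *Suppose that $F\neq0$ and that, for some $\gamma>0$, every nonzero $T_\xi$ has norm at least $\gamma$. Then $U=\{\xi:T_\xi\ne0\}$ is nonempty, open, invariant and cocompact.*

*Proof.* By (T2) and (T3), $U$ is invariant and open.

Let $\xi\notin U$. Evaluating (2) at the identity, for all $u\in C_c(H)$, shows that $f_h(\xi)=0$ for almost every $h$. Apply this to a countable dense subset of $V\setminus U$. It follows that, for almost every $h$, the function $f_h$ vanishes on all of $V\setminus U$. Since $F\ne0$, the set $U$ is nonempty.

For such $h$ and every $\varepsilon>0$, the set $\{|f_h|\ge\varepsilon\}$ is a compact subset of $U$. Choose increasing compact sets $C_j\subset U$ whose interiors cover $U$. By dominated convergence,
$$\int_H\sup_{\zeta\notin C_j}|f_h(\zeta)|\,dh\longrightarrow0 .$$
Fix $j$ for which this integral is less than $\gamma$. By (T1), an orbit that misses $C_j$ cannot lie in $U$. Hence $U=C_jH$. ∎

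**Lemma 2.** *If every $T_\xi$ has rank at most one, then $U=\{\xi:T_\xi\neq0\}$ is proper.*

*Proof.* Let $\xi_k\to\xi\in U$ and $\xi_kb_k\to\zeta\in U$. Choose $u,w$ with $p=T_\xi u\ne0$ and $q=T_\zeta w\ne0$. By (T3),
$$p_k:=T_{\xi_k}u\to p,\qquad q_k:=T_{\xi_kb_k}w\to q .$$
By (T2), $\tau_{b_k}q_k=T_{\xi_k}\tau_{b_k}w$. So $p_k$ and $\tau_{b_k}q_k$ both lie in the range of $T_{\xi_k}$, and they are linearly dependent. Therefore
$$|\langle\tau_{b_k}q_k,p_k\rangle|=\|q_k\|\,\|p_k\| .$$
It follows that $|\langle\tau_{b_k}q,p\rangle|\to\|q\|\|p\|>0$. The function $b\mapsto\langle\tau_bq,p\rangle$ vanishes at infinity, as one sees by approximating $p$ and $q$ by functions in $C_c(H)$. Thus $(b_k)$ stays in a compact set. ∎

### 2.2 The implication (b)$\Rightarrow$(c)

Choose a Borel representative of $\hat\eta$ that vanishes off $E$, and set $\eta_\xi(a)=\hat\eta(\xi a)$ for $a\in H$. We have
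$$\mathcal V_\eta g(x,h)=|\det h|^{1/2}\int_V\hat g(\xi)\overline{\hat\eta(\xi h)}\,e^{2\pi i\xi x}d\xi . \tag{3}$$
Plancherel's theorem gives the usual Calderón identity
$$\|\mathcal V_\eta g\|^2_{L^2(G)}=\int_V|\hat g(\xi)|^2\,\|\eta_\xi\|_{L^2(H)}^2\,d\xi. \tag{4}$$
Hence $\gamma\le\|\eta_\xi\|^2\le\gamma'$ for almost every $\xi\in E$, while $\eta_\xi=0$ for $\xi\notin E$.

Take $F=F_\eta$. By (3) and Fourier inversion,
$$f_h(\xi)=\Delta_H(h)^{-1/2}\,\hat\eta(\xi)\overline{\hat\eta(\xi h)}\qquad\text{for a.e. }(\xi,h).$$
Each map $\xi\mapsto\xi a$ preserves null sets. By Fubini's theorem, for almost every $\xi$ this identity therefore holds at $(\xi a,h)$ for almost all $(a,h)$. Substituting in (2) and using left invariance of $dh$ gives
$$T_\xi u=\langle u,\eta_\xi\rangle\,\eta_\xi\qquad(u\in L^2(H)) \tag{5}$$
for almost every $\xi$.

For these $\xi$, and for all $u,u_1,u_2,w_1,w_2\in L^2(H)$,
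$$\det\big(\langle T_\xi u_i,w_j\rangle\big)_{i,j=1,2}=0,\qquad \|T_\xi u\|^2\ge\gamma\langle T_\xi u,u\rangle\ge0 .$$
A conull set is dense, so by (T3) these relations hold for **every** $\xi\in V$. They say that $T_\xi$ is positive of rank at most one, and that its nonzero eigenvalue, if there is one, is at least $\gamma$.

By Lemmas 1 and 2, $U=\{\xi:T_\xi\ne0\}$ is a frequency domain. By (5), it agrees with $E$ up to a null set.

### 2.3 The remaining implications

The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. For (c)$\Rightarrow$(d) we recall the construction of [KT, CFT].

Let $U=CH$ be a frequency domain, and let $0\le\varphi\in C_c^\infty(U)$ be positive on $C$. The function $s(\xi)=\int_H\varphi(\xi h)^2dh$ is positive and invariant on $U$. By properness, locally in $\xi$ the integral is over a fixed compact set, so $s$ is finite and smooth. Put $\hat\eta=\varphi/\sqrt s\in C_c^\infty(U)$. By (4), $\eta$ is admissible.

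By properness again, $\hat\eta(\xi)\hat\eta(\xi h)$ vanishes identically for $h$ outside a compact set. Its $\xi$-derivatives of each order are uniformly bounded. Now (3) gives (d). ∎

**Remark.** The weight $\Delta_G^{-1/2}$ in Theorem A can be replaced by $\Delta_G^{-t}$ for any real $t$, including $t=0$. Indeed, $|\mathcal V_\eta\eta|$ is invariant under inversion, so
$$\int_G|\mathcal V_\eta\eta|\Delta_G^{-t}=\int_G|\mathcal V_\eta\eta|\Delta_G^{t-1}.$$
If this is finite, Cauchy–Schwarz gives $F_\eta\in L^1(G)$. Conversely, the vectors in (d) work for every $t$.

For the groups considered in [CFT], the original sufficient condition of Kaniuth and Taylor turns out to be necessary.

**Corollary 3.** *Let $H$ be closed, connected and abelian, with positive spectrum. Then $\pi$ is integrable if and only if there is a compact submanifold $S\subset V$ such that $(\xi,h)\mapsto\xi h$ is a diffeomorphism of $S\times H$ onto an open conull set.*

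*Proof.* Here $H\cong\mathbb R^d$ has no nontrivial compact subgroup. So it acts freely on any frequency domain $U$, and $U\to U/H$ is a smooth principal $\mathbb R^d$-bundle over a compact Hausdorff manifold. Such a bundle has a smooth section, by a partition of unity. Conversely, the image of $S\times H$ is a frequency domain. Apply Theorem A. ∎

## 3. Proof of Theorem B

We use the following observation repeatedly. It applies to any finite-dimensional real representation of $H$.

**Lemma 4.** *If $U$ is open, invariant and cocompact, and the endomorphism $X$ commutes with $H$, then $Ue^{X}=U$.*

*Proof.* Write $U=CH$ with $C$ compact. For small $|t|$ we have $Ce^{tX}\subset U$, and so $Ue^{tX}=Ce^{tX}H\subset U$. Iterate, using both signs of $t$. ∎

Let $H$ be abelian, and let $\mathcal A$ be the real algebra it generates. This algebra contains the Lie algebra $\mathfrak h$. It is a product of local algebras with residue fields $\mathbb R$ or $\mathbb C$, and this product gives the decomposition $V=\bigoplus V_j$. Let $\chi_j:\mathcal A\to\mathbb C$ be the residue maps, so that $\lambda_j=\log|\chi_j|$ on $H$.

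Let $L\subset\mathbb R^p$ be the span of $\Lambda(H)$. The group $\Lambda(H)$ contains a lattice of $L$. Therefore
$$\text{every nonempty open cone in $L$ meets }\Lambda(H). \tag{6}$$

### 3.1 Part 1

Let $F\ne0$ be an idempotent of $L^1(G)$. Each $T_\xi=\sigma_\xi(F)$ is idempotent, so it is zero or has norm at least $1$. Lemma 1 yields a nonempty open cocompact set $U=CH$.

Suppose that $H$ contains no expansive matrix. By (6), $L$ misses the open positive orthant. By separation there are $a_j\ge0$, not all zero, with $\sum a_j\lambda_j=0$ on $H$. Projecting onto a simple quotient of $V_j$ gives a nonzero real-linear map $\ell_j:V\to\mathbb C$ with $\ell_j(\xi h)=\chi_j(h)\ell_j(\xi)$. The function
$$q(\xi)=\prod_{a_j>0}|\ell_j(\xi)|^{a_j}$$
is continuous and $H$-invariant, hence bounded on $U$.

However, $q$ is positive on a dense set and homogeneous of positive degree. By Lemma 4, $U$ is invariant under positive scalars. So $q$ is unbounded on $U$, a contradiction. ∎

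### 3.2 Part 2

We first check the two stated cases of properness. If $H$ is diagonalizable, a bound on $\Lambda(h)$ bounds both $h$ and $h^{-1}$. Since $H$ is closed, $\Lambda$ is proper. If $H$ is connected, then $H\cong\mathbb R^r\times\mathbb T^m$, and $\Lambda$ is trivial on $\mathbb T^m$ and linear on $\mathbb R^r$. It is then proper exactly when $N$ is compact.

Now assume that $\Lambda$ is proper and that $H$ contains an expansive matrix. By Part 1 and Theorem A, it suffices to construct a conull frequency domain. The construction is modelled on stable sets in geometric invariant theory and on the Kempf–Ness minimization argument [KN].

Choose a Euclidean norm making the $V_j$ orthogonal. Write $\xi=\sum\xi_j$ and $\operatorname{supp}\xi=\{j:\xi_j\ne0\}$. Regard the $\lambda_j$ also as coordinate functionals on $L$; they span $L^*\neq0$. For $\theta\in L^*$ write $\theta(h)=\theta(\Lambda(h))$.

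**A growth estimate.** For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
$$|\xi_jh|\ge c_\varepsilon\, e^{\lambda_j(h)-\varepsilon|\Lambda(h)|}\,|\xi_j|\qquad(h\in H). \tag{7}$$

To see this, choose $g_1,\dots,g_s\in H$ whose images form a basis of $L$. Since $\Lambda$ is proper, every $h$ can be written as $g\,g_1^{m_1}\cdots g_s^{m_s}$, with $g$ in a fixed compact set and $\sum|m_i|=O(1+|\Lambda(h)|)$. For every $\delta>0$, the spectral radius formula gives
$$\|g_i^{m}|_{V_j}\|=O_\delta\big(e^{m\lambda_j(g_i)+\delta|m|}\big)\qquad(m\in\mathbb Z).$$
Hence $\|h^{-1}|_{V_j}\|=O_\varepsilon(e^{-\lambda_j(h)+\varepsilon|\Lambda(h)|})$, which is (7).

**The set $U$.** The convex cone generated by $\lambda_1,\dots,\lambda_p$ has interior points in $L^*$. Choose $\theta$ in this cone but outside every proper subspace spanned by a subset of the $\lambda_j$. Define
$$U=\big\{\xi:\theta\in\operatorname{cone}(\lambda_j:j\in\operatorname{supp}\xi)\big\}.$$
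This set is open and invariant. It contains all vectors of full support, so it is conull.

Let $\xi\in U$. By Carathéodory's theorem, $\theta$ is a combination with positive coefficients of linearly independent $\lambda_j$ with $j\in\operatorname{supp}\xi$. By the choice of $\theta$, these form a basis of $L^*$. Consequently, for $\xi\in U$ and $0\ne y\in L$,
$$\theta(y)<0\quad\text{or}\quad\lambda_j(y)>0\ \text{ for some }j\in\operatorname{supp}\xi. \tag{8}$$

If $h_k\to\infty$ in $H$, then $|\Lambda(h_k)|\to\infty$. Along a subsequence, $\Lambda(h_k)/|\Lambda(h_k)|$ converges to a unit vector $y$, which we call the direction of the subsequence.

**Properness.** Suppose that $\xi^{(k)}\to\xi\in U$ and $\xi^{(k)}h_k\to\zeta\in U$, where $h_k\to\infty$ with direction $y$. By (7), the second alternative in (8) would make $\xi^{(k)}h_k$ unbounded. So $\theta(y)<0$. The same argument applied to $\zeta$ and $h_k^{-1}$ gives $\theta(-y)<0$, a contradiction.

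**Cocompactness.** For $\xi\in U$ put $\Phi_\xi(h)=|\xi h|-\theta(h)$. Let $h_k\to\infty$ with direction $y$. In the first alternative of (8), $-\theta(h_k)\to+\infty$. In the second, (7) shows that $|\xi h_k|$ grows exponentially in $|\Lambda(h_k)|$, while $\theta(h_k)$ grows at most linearly. In both cases $\Phi_\xi(h_k)\to+\infty$.

So $\Phi_\xi$ attains its minimum at some $h_0$. Then $\xi h_0$ belongs to the closed set
$$C=\{\zeta\in V:\ |\zeta h|-\theta(h)\ge|\zeta|\ \text{ for all }h\in H\}.$$
Some negative power $h$ of an expansive matrix has $\|h\|\le\frac12$. This gives $|\zeta|\le-2\theta(h)$ on $C$, so $C$ is compact.

It remains to show that $C\subset U$. Let $\zeta\notin U$. Farkas' lemma gives $y\in L$ with $\theta(y)>0$ and $\lambda_j(y)\le0$ for $j\in\operatorname{supp}\zeta$. Subtracting a small multiple of the image of an expansive matrix makes all these inequalities strict. By (6), some $h\in H$ satisfies the strict inequalities. Then $\zeta h^k\to0$ and $\theta(h^k)\to+\infty$, so $\zeta\notin C$. Hence $U=CH$. ∎

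### 3.3 Part 3

By Parts 1 and 2, we may assume that $H$ contains an expansive matrix and that $N$ is noncompact. Then $r=2$, $\dim L=1$ and $n\ge2$.

Suppose first that $n=2$. The Lie algebra of $N$ contains an element $X$ with purely imaginary spectrum and unbounded exponential. Such an $X$ is nonzero and nilpotent. Its centralizer is $\mathbb RI+\mathbb RX$, which must therefore equal $\mathfrak h$. The complement of $\ker X$ consists of two free open orbits and is a conull frequency domain.

Now let $n\ge3$, and suppose that $U=CH$ is a frequency domain. If an invariant subspace $W$ meets $U$, then $U\cap W=(C\cap W)H$ is a frequency domain for the action of $H$ on $W$. We use this twice to reach a contradiction.

**Step 1: a minimal subspace.** Let $W$ be a minimal invariant subspace meeting $U$. It is nonzero because $H$ is noncompact. By minimality, each point of $U\cap W$ generates $W$ as an $\mathcal A$-module. Fix such a point $w$, and identify $W$ with the algebra $\mathcal B=\mathcal A/\operatorname{ann}(w)$, so that $w=1$.

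Then $U\cap W\subset\mathcal B^\times$. By Lemma 4, $U\cap W$ contains the identity component $P=\exp\mathcal B$ of $\mathcal B^\times$. The homomorphism $H\to P$ is proper because the action is proper. Its image is cocompact, because $P=(C\cap P)H$ and $C\cap P$ is compact.

Write $\mathcal B=\prod_{j\in J}\mathcal B_j$, with $\mathcal B_j$ local with maximal ideal $\mathfrak m_j$. Modulo its maximal torus, $P$ is the vector group $\mathbb R^J\times\bigoplus\mathfrak m_j$. The induced linear map from the factor $\mathbb R^2$ of $H$ to this vector group is proper with cocompact image, hence bijective. Its first component $(\lambda_j)_{j\in J}$ has rank one.

So $J$ consists of one index $j_0$, and $\dim_{\mathbb R}\mathfrak m_{j_0}=1$. Then $\mathfrak m_{j_0}^2=0$, so $\mathfrak m_{j_0}$ is a vector space over the residue field, and that field is $\mathbb R$. Thus
$$W=\mathbb R[x]/(x^2)\subset V_{j_0},\qquad H=\mathbb T^m\times\exp(\mathbb RY+\mathbb RX),$$
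where $Y,X\in\mathfrak h$ act on $W$ as multiplication by $1$ and $x$. The functional $\lambda_{j_0}$ is injective on the line $L$, so $e^{tX}\in N$ for all $t$. Hence $X$ has purely imaginary spectrum on all of $V$.

**Step 2: enlarging $W$.** Since $n\ge3$, there is an invariant subspace $W'\supset W$ with $W'/W$ simple. Put $U'=U\cap W'$ and $C'=C\cap W'$. We use the following fact.

> $(\dagger)$ If an affine subspace $S\subset W'$ of positive dimension meets $U'$, then $\{h:C'h\cap S\neq\emptyset\}$ is not relatively compact.

Indeed, if its closure $K$ were compact, then $U'\cap S=C'K\cap S$ would be a nonempty compact open subset of $S$.

*Case 1: $W'\not\subset V_{j_0}$.* Then $W'=W\oplus Q$ with $Q$ simple, and $X$ acts on $Q$ as a purely imaginary scalar. So $e^{tX}$ is trivial on $Q$ for an unbounded set of $t$. These elements fix $\mathbb Rx\oplus Q$ pointwise, and therefore $U'$ misses this subspace.

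It follows that the $W$-components $c_W$ of points $c\in C'$ form a compact subset of $\mathcal B^\times$. If $ch\in1+Q$, then the image of $h$ in $P$ is $c_W^{-1}$. As $H\to P$ is proper, this contradicts $(\dagger)$ for $S=1+Q$.

In the remaining cases $W'\subset V_{j_0}$. Then $\dim W'=3$, the torus acts trivially on $W'$, and $X$ and $Y-I$ are nilpotent on $W'$.

*Case 2: $X^2=0$ on $W'$.* Then $X$ has rank one on $W'$, so $vX=\ell(v)x$ for a linear form $\ell$ with $\ell(1)=1$. Points of $\ker\ell$ have noncompact stabilizers, so $\ell$ has no zero on $C'$.

Choose a linear form $\ell'$ with $\ell'(1)=0$ and $\ell'(x)=1$, and let $S$ be the line $\{\ell=1,\ \ell'=0\}$ through $1$. Suppose that $ce^{sY+tX}\in S$ with $c\in C'$. Then $e^s\ell(c)=1$, which bounds $s$. Also $\ell'(ce^{sY})+t=0$, which bounds $t$. This contradicts $(\dagger)$.

*Case 3: $X^2\neq0$ on $W'$.* Identify $W'$ with $\mathbb R[x]/(x^3)$ so that $X$ is multiplication by $x$. After subtracting a multiple of $X$, we may assume that $Y$ is multiplication by $1+\kappa x^2$. For $v=v_0+v_1x+v_2x^2$ with $v_0\ne0$, put
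$$f(v)=\frac{v_2}{v_0}-\frac{v_1^2}{2v_0^2}-\kappa\log|v_0| .$$
The first two terms are the coefficient of $x^2$ in $\log(v/v_0)$, so $f$ is $H$-invariant.

Points with $v_0=v_1=0$ have noncompact stabilizers, so they are not in $C'$. Hence $f(v)\to-\infty$ when $v_0\to0$ within $C'$. Thus $f$ is bounded above on $C'\cap\{v_0\ne0\}$, and by invariance on the nonempty set $U'\cap\{v_0\neq0\}$. But by Lemma 4 this set is invariant under multiplication by $e^{zx^2}$ for $z\in\mathbb R$, and $f(ve^{zx^2})=f(v)+z$. This is a contradiction.

So there is no frequency domain when $n\geq3$, and Theorem A completes the proof. ∎

## 4. Proof of Theorem C

Write $v=\sum_{i=0}^k v_ix^i$. For $v_0\ne0$, let $f(v)$ be the coefficient of $x^k$ in $\log(v/v_0)$. There are three kinds of points.

* On $\{v_0\ne0\}$ the action is free. Taking logarithms shows that the pair $(v_0/|v_0|,f(v))$ is a complete invariant of the orbit.
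* On $\{v_0=0\neq v_1\}$ the action is free, and $v_1/|v_1|$ is a complete invariant. This holds because reduction modulo $x^k$ maps $H$ bijectively onto the units of $\mathbb K[x]/(x^k)$ with positive constant term.
* Points with $v_0=v_1=0$ are fixed by the noncompact group $\exp(\mathbb Kx^{k-1})$.

So $\mathcal O_d=\{(v_0,v_1)\ne(0,0)\}$, and this conull set contains every frequency domain. The group $H$ is closed, connected and abelian, with positive spectrum. Such a group is admissible exactly when it acts freely almost everywhere and $\det\not\equiv1$ on it ([BCFM], as quoted in [CFT, §1]). Hence $H$ satisfies the hypotheses of [CFT, Theorem 1].

Consider the sphere $S=\{a+bx:|a|^2+|b|^2=1\}$. Its points with $a\ne0$ are parametrized bijectively by $(a/|a|,b/a)$, and
$$f(a+bx)=\frac{(-1)^{k-1}}{k}\Big(\frac ba\Big)^k. \tag{9}$$

**The case $\mathbb K=\mathbb R$, $k$ odd.** By (9) and the description of the orbits, $S$ meets each orbit in $\mathcal O_d$ exactly once. So $S\times H\to\mathcal O_d$ is a continuous bijection between manifolds of dimension $k+1$. By invariance of domain it is a homeomorphism. Hence $\mathcal O_d$ is a conull frequency domain, and $\pi$ is integrable.

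**The case $\mathbb K=\mathbb R$, $k$ even.** Expanding the logarithm gives
$$f(v)=v_0^{-k}\big(-v_1^k/k+v_0\,q(v)\big)$$
with $q$ a polynomial. Thus $f$ is bounded above on $C\cap\{v_0\ne0\}$ for every compact $C\subset\mathcal O_d$. A frequency domain $U$ would therefore have $f$ bounded above on $U\cap\{v_0\ne0\}$. This contradicts Lemma 4, since $f(ve^{zx^k})=f(v)+z$. By Theorem A, $\pi$ is not integrable.

**The case $\mathbb K=\mathbb C$.** By (9), $SH=\mathcal O_d$, so $\mathcal O_d/H$ is compact.

Suppose that $U$ is a frequency domain. Every unit of $V$ is an exponential, so by Lemma 4, $U$ is invariant under the unit group $V^\times$. This group has two orbits in $\mathcal O_d$, namely $V^\times$ and $xV^\times$. Being open, $U$ contains $V^\times$. It is not equal to $V^\times$, because $f$ is continuous, invariant and unbounded there. So $U=\mathcal O_d$.

Let $\omega=e^{2\pi i/k}$. By (9), for each $\varepsilon>0$ there is $h_\varepsilon\in H$ with
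$$(\varepsilon+x)h_\varepsilon=\varepsilon+\omega x .$$
Letting $\varepsilon\to0$, properness gives $h\in H$ with $xh=\omega x$. But $x$ and $\omega x$ lie in different orbits. So no frequency domain exists, and by Theorem A no $\pi_E$ is integrable. ∎

## 5. Two applications

### 5.1 The open case in dimension three

**Corollary 5.** *Let $H_{\alpha,\beta}=\{\operatorname{diag}(e^s,e^t,e^{\alpha s+\beta t}):s,t\in\mathbb R\}$. Then $\pi$ is integrable if and only if $\max(\alpha,\beta)>0$.*

*Proof.* This is exactly the condition for $H_{\alpha,\beta}$ to contain an expansive matrix. Apply Theorem B(2). ∎

The case $\alpha\beta\neq0$, $\max(\alpha,\beta)>0$ was left open in [CFT]; see also [FV, §2.1]. In that case the action on $\mathcal O_2$ is not proper, but a smaller conull set works.

Explicitly, if $\beta>0$, then
$$U_1=\{\xi_1\ne0,\ (\xi_2,\xi_3)\ne0\}$$
has the compact topological section $\{|\xi_1|=1,\ \xi_2^2+\xi_3^2=1\}$. The first equation determines $s$, and the second then determines $t$ continuously, by strict monotonicity. Likewise, if $\alpha>0$, then $U_2=\{\xi_2\ne0,\ (\xi_1,\xi_3)\ne0\}$ is a conull frequency domain. In particular, the condition $\alpha\beta=0$ stated in [FV, §2.1] is not necessary for integrable admissibility.

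For $\alpha,\beta>0$ both sets work, so **essential frequency supports need not be unique**. Uniqueness is asserted in §2.2 of the arXiv version of [FVV]. The proof there uses a lemma stating that the union of two such supports is again one. That lemma fails for $\alpha=\beta=1$, because
$$(e^{-k},1,1)\operatorname{diag}(e^k,e^{-k},1)=(1,e^{-k},1)$$
shows that $U_1\cup U_2$ is not proper.

### 5.2 Eigenvalues do not decide the general abelian case

Let $B:\mathbb R^k\times\mathbb R^m\to\mathbb R^k$ be bilinear, with $k,m\ge1$ and $B(a,\cdot)\ne0$ for $a\ne0$. Let $H_B\cong\mathbb R\times\mathbb R^k$ act on $V=\mathbb R^m\times\mathbb R^k$ by
$$(z,w)\mapsto e^s\big(z,\ w+B(a,z)\big).$$

**Proposition 6.** *For $H_B$, the representation $\pi$ is integrable if and only if $B(a,z)\ne0$ for all nonzero $a$ and $z$.*

*Proof.* If the condition holds, $\{|z|=1,\ w=0\}$ is a compact topological section for the conull set $\{z\ne0\}$.

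Conversely, let $U=CH_B$ be a conull frequency domain. For $(z,w)\in U$ the stabilizer is compact, so $B(\cdot,z)$ is injective, and in particular $z\neq0$. The map $(z,w)\mapsto z/|z|$ is invariant, so its image on $U$ equals its image on $C$ and is compact. This image is also dense in the unit sphere. It is therefore the whole sphere. ∎

For fixed $k,m$, all the groups $H_B$ have the same eigenvalues. Yet for $k=m=2$, complex multiplication gives an integrable representation and coordinatewise multiplication does not. In general, a map $B$ satisfying the condition exists exactly when $m$ is at most the Radon–Hurwitz number of $k$ [ALP].
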